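\documentclass[preprint]{elsarticle}
\biboptions{numbers,sort&compress}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\biv}{{\textstyle\bigwedge}^2}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Symmetry of low-energy solutions to the Yamabe equation}
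\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that low energy forces symmetry for the Yamabe equation in $\R^n$,
with no assumption on the sign of the solution. For each $\Lambda<e^2$
there is an integer $d$, independent of $n$, such that every solution with
at most $\Lambda$ times the energy of the bubble is invariant under a copy
of $O(n-d)$. In high dimensions the least energy of a nodal solution lies
in this range, and all nodal solutions of nearly least energy are invariant
under a copy of $O(n-400)$. The conclusion fails for $\Lambda>e^4$, and for
$\Lambda>e^6$ there are solutions with no continuous symmetry at all. The
theorem is a case of a dimension-free symmetry result for $-\Delta v=f(v)$
on the sphere, whose threshold is optimal. The proof applies the sharp
Sobolev inequality to random test functions built from the rotational
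derivatives of the solution.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the solutions of
\begin{equation}\label{eqRn}
 -\Delta u=\frac{n(n-2)}4|u|^{\frac4{n-2}}u\quad\text{in }\R^n,
 \qquad u\in D^{1,2}(\R^n),\qquad n\ge3.
\end{equation}
We measure their energy in units of the bubble $U$, by setting
\[
 \En(u)=\frac{\int_{\R^n}|\nabla u|^2}{\int_{\R^n}|\nabla U|^2},
 \qquad U(z)=\left(\frac2{1+|z|^2}\right)^{\frac{n-2}2}.
\]
Up to translations and dilations, $\pm U$ are the only nontrivial solutions
that do not change sign \cite{CGS,Obata}. Stereographic projection carries
\eqref{eqRn} to the Yamabe equation
\begin{equation}\label{eqSn}
 -\Delta v+cv=c|v|^{p-1}v\quad\text{on }\s^n,\qquad
 c=\frac{n(n-2)}4,\qquad p=\frac{n+2}{n-2}.
\end{equation}

No such classification is available for nodal solutions, and most of what
is known about them concerns particular families. Ding~\cite{Ding} found
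infinitely many solutions of \eqref{eqSn} invariant under
$O(k)\times O(m)$, where $k,m\ge2$ and $k+m=n+1$. Clapp~\cite{Clapp}
obtained others by equivariant minimization. Fern\'andez and
Petean~\cite{FP} constructed solutions that are constant on the leaves of
an isoparametric foliation and have any prescribed number of nodal
hypersurfaces. Solutions made of many bubbles were built by del Pino,
Musso, Pacard and Pistoia~\cite{DMPP1,DMPP2}, and later in
\cite{MMW,MM,LiSun}.

The linearized equation has also been studied one family at a time. Put
\[
 \mathcal Z_u=\Bigl\{\psi\in D^{1,2}(\R^n):
      -\Delta\psi=\tfrac{n(n+2)}4|u|^{\frac4{n-2}}\psi\Bigr\},
\]
and let $\widetilde{\mathcal Z}_u\subseteq\mathcal Z_u$ consist of the
derivatives of $u$ along the conformal group. Following Duyckaerts, Kenig
and Merle~\cite{DKM}, one calls $u$ nondegenerate if the two spaces
coincide. One says that $u$ has maximal rank if
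$\dim\widetilde{\mathcal Z}_u=(n+1)(n+2)/2$, that is, if $u$ has no
continuous symmetry. Nondegeneracy was proved for several multi-bubble
solutions in \cite{MW,MMW,LiuSun}. Neves and Pistoia~\cite{NP} proved it,
for large $k$, for the symmetric $O(k)\times O(k)$-invariant solution with
two nodal domains. Information on all the solutions below a given energy
is much scarcer, although it is what the dynamical applications require;
see \cite{DKM} and the recent work of Chen, Holmer and Shen~\cite{CHS}.

A question common to \cite{Weth,FP,CPW,NP} is what the nodal solutions of
lowest energy look like. Write
\[
 \En_n=\inf\{\En(u):u\text{ is a nodal solution of \eqref{eqRn}}\}.
\]
Weth~\cite{Weth} showed that $\En_n>2$, and Clapp, Pistoia and
Weth~\cite{CPW} that $\En_n<10$ for $n\ge7$. The candidates examined in
\cite{FP,NP} are very symmetric, but their symmetry is imposed from the
start, as it is in all the constructions above. We know of no earlier
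result that deduces a symmetry of a nodal solution of \eqref{eqRn} from
its energy. The method of moving planes needs a sign condition. The axial
symmetry theorems for nodal solutions in balls \cite{BWW,PW} need either a
small Morse index or a minimizer on the nodal Nehari set, and for
\eqref{eqRn} there is no such minimizer.

Our main result is that, below a fixed multiple of the energy of the
bubble, every solution is symmetric in all but boundedly many directions.

\begin{introtheorem}\label{thm:A}
Let $1\le\Lambda<e^2$. There is an integer $d=d(\Lambda)$, independent of
$n$, with the following property. If $n>d$ and $u$ is a solution of
\eqref{eqRn} with $\En(u)\le\Lambda$, then after a rotation of $\R^n$
\begin{equation}\label{eq:form}
 u(z)=\tilde u(z',|z''|),\qquad z=(z',z'')\in\R^d\times\R^{n-d}.
\end{equation}
If $n$ is sufficiently large, depending only on $\Lambda$, one may take
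\begin{equation}\label{eq:d}
 d=\left\lfloor\frac{54\,\Lambda}{e^2-\Lambda}\right\rfloor,
\end{equation}
and every $\psi\in\mathcal Z_u$ has the form
\begin{equation}\label{eq:kernel}
 \psi(z)=\psi_0(z',|z''|)+\sum_{j=1}^{n-d}\psi_j(z',|z''|)\,z''_j .
\end{equation}
\end{introtheorem}

The symmetry \eqref{eq:form} is exact. It reduces the classification of
low-energy solutions, in all dimensions at once, to a subcritical equation
in a bounded number of variables (see Remark~\ref{rem:hyperbolic}). By
\eqref{eq:kernel}, the nondegeneracy of such a solution depends only on the
two lowest modes in $z''$.

The next theorem shows that the range $\Lambda<e^2=7.389\ldots$ contains
the lowest nodal solutions, and that an upper bound on $\Lambda$ is needed.

\begin{introtheorem}\label{thm:B}
\begin{enumerate}
\item[(i)] For every $n\ge3$ we have $\En_n\le\frac{13}2e^{7/(n-2)}$. For
all sufficiently large $n$, every solution with $\En(u)\le\En_n+10^{-3}$ is
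invariant under a copy of $O(n-400)$.
\item[(ii)] As $\min\{k,m\}\to\infty$, the least energy of a nodal
$O(k)\times O(m)$-invariant solution of \eqref{eqSn}, $k+m=n+1$, lies
between $e^2-o(1)$ and $e^4+o(1)$. The conclusion \eqref{eq:form} of
Theorem~\ref{thm:A} fails for every $\Lambda>e^4$.
\item[(iii)] For every $n\ge430$ there is a solution of maximal rank with
$\En(u)\le e^{6(n+2)/(n-2)}$.
\end{enumerate}
\end{introtheorem}

In particular, for large $k$ the $O(k)\times O(k)$-invariant solution of
\cite{NP} does not have least energy among nodal solutions. The solutions
of maximal rank in \cite{MMW,MM,LiSun} consist of a large number of
bubbles. Those in (iii) are found by minimization, and their energy is
bounded independently of $n$.

We now describe the proof. Theorem~\ref{thm:A} is a case of
Theorem~\ref{thm:main} below, which applies to any equation
$-\Delta v=f(v)$ on $\s^n$. The hypothesis there is that a normalized
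integral of the linearized potential stays below $e^4$, and this constant
is optimal. The derivatives of $v$ along rotations are the components of
the bivector field $y\wedge\nabla v$. This field solves the linearized
equation, and wherever it is nonzero it determines a plane. If $v$ depends
on many variables, a linear change of coordinates spreads these planes
evenly over a space of large dimension. We prove that such a field of
planes has a definite Dirichlet energy, by testing the Sobolev inequality
with Gaussian random functions of the plane. The linearized potential can
pay for this energy only if its integral is nearly $e^4$ or larger. For
\eqref{eqSn} the integral equals $p^{n/2}\En$, and $p^{n/2}\to e^2$.

Several ingredients are classical. The passage from the Sobolev inequality
to a logarithmic one is standard \cite{Davies}, and our test functions are
modelled on the extremals of the Gaussian logarithmic Sobolev inequality
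\cite{Gross,Carlen}. Balancing a map and then averaging over test functions
is in the spirit of Li and Yau~\cite{LiYau}. The change of coordinates is a
version of the isotropic position of Barthe~\cite{Barthe} and
Forster~\cite{Forster}, and of the operator scaling of
Gurvits~\cite{Gurvits}. Lemma~\ref{lem:rank} rests on an observation of
Flanders~\cite{Flanders}. A statement of the same kind as
Theorem~\ref{thm:A}, with a different proof, is the theorem of Colding and
Minicozzi~\cite{CM} that entropy bounds the codimension of an ancient mean
curvature flow.

\begin{remark}
We do not identify the nodal solutions of least energy, and we do not
discuss whether $\En_n$ is attained. It is natural to ask whether the
$O(2)\times O(n-1)$-invariant solution with two nodal domains is a
minimizer; the bound in Theorem~\ref{thm:B}(i) comes from this symmetry
class. For \eqref{eqRn} the best threshold in Theorem~\ref{thm:A} lies in
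$[e^2,e^4]$, and we do not know its value. All our constants are effective,
but the dimension from which we obtain \eqref{eq:d} is very large.
\end{remark}

Section~\ref{sec:setting} contains the general theorem on the sphere.
Section~\ref{sec:entropy} proves the inequality on which everything else
depends. We use it in Section~\ref{sec:planes} to obtain the symmetry, and
in Section~\ref{sec:modes} to count the variables and to study the
linearized equation. The examples are constructed in
Section~\ref{sec:examples}, and Section~\ref{sec:euclidean} deduces
Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Semilinear equations on the sphere}\label{sec:setting}

Let $\sigma$ be the uniform probability measure on $\s^n\subset\R^{n+1}$,
$n\ge3$. Integrals and norms refer to $\sigma$ unless another measure is
shown. With $c$ and $p$ as in \eqref{eqSn}, set
\[
 q=p+1=\frac{2n}{n-2},\qquad
 Q(\varphi)=\int\Bigl(|\varphi|^2+\frac1c|\nabla\varphi|^2\Bigr).
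\]
We use the same formula for vector-valued $\varphi$. The sharp Sobolev
inequality \cite{Aubin,Talenti} reads
\begin{equation}\label{eq:sobolev}
 \norm{\varphi}_q^2\le Q(\varphi),\qquad\varphi\in H^1(\s^n).
\end{equation}
Its extremals are the multiples of $(1-\ip ay)^{-(n-2)/2}$, with $|a|<1$.

\begin{definition}
For a function $v$ on $\s^n$, let $k(v)$ be the least dimension of a linear
subspace $E\subset\R^{n+1}$ such that $v(y)$ depends only on the orthogonal
projection of $y$ on $E$. The latter condition means that $v$ is invariant
under $O(E^\perp)$.
\end{definition}

Let $f\in C^1(\R)$ and let $v\in C^2(\s^n)$ solve
\begin{equation}\label{eq:general}
 -\Delta v=f(v)\quad\text{on }\s^n.
\end{equation}
We associate with $v$ a continuous potential and a number,
\begin{equation}\label{eq:W}
 W=\Bigl(1+\frac{f'(v)}c\Bigr)_+,\qquad M(v)=\int W^{n/2}.
\end{equation}
Every weak solution $\psi\in H^1(\s^n)$ of the linearized equation
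\begin{equation}\label{eq:linearized}
 -\Delta\psi=f'(v)\psi
\end{equation}
is of class $C^1$ and satisfies
\begin{equation}\label{eq:sub}
 Q(\psi)\le\int W\psi^2.
\end{equation}

\begin{theorem}\label{thm:main}
Let $v$ be a solution of \eqref{eq:general}.
\begin{enumerate}
\item[(i)] For every $M<e^4$ there is an integer $d_0(M)$, depending
neither on $n$ nor on $f$, such that $M(v)\le M$ implies $k(v)\le d_0(M)$.
\item[(ii)] If $k=k(v)\ge1$ and $m=n+1-k\ge2$, then
\[
 e^4\le M(v)\Bigl(1+\frac{e^4-1}k\Bigr)e^{8/m}.
\]
\item[(iii)] Write $y=(y',y'')\in\R^{n+1-m}\times\R^m$, with $m\ge2$.
Suppose that $v$ is invariant under $O(m)$ acting on $y''$, and that
$M(v)e^{32/m}<e^4$. Then every solution of \eqref{eq:linearized} contains
only spherical harmonics of degrees $0$ and $1$ in $y''/|y''|$.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:planes}, and the other two parts in
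Section~\ref{sec:modes}.

\begin{remark}
The constant $e^4$ in (i) is optimal. Take $f(t)=2(n+1)t$ and
$v=\sum a_iy_i^2$, where the $a_i$ are distinct and have sum zero. Then $v$
is preserved by only finitely many rotations, so $k(v)\ge n$, while
\[
 M(v)=\Bigl(1+\frac{8(n+1)}{n(n-2)}\Bigr)^{n/2}\longrightarrow e^4.
\]
Constant potentials on high-dimensional spheres play a similar role in the
eigenvalue bounds of Glaser, Grosse and Martin~\cite{GGM}.
\end{remark}

\begin{remark}\label{rem:hyperbolic}
Suppose that $v$ solves \eqref{eqSn} and depends only on $y'\in\R^k$, with
$k<n$. On $\{y''\ne0\}$, the round metric divided by $|y''|^2$ is the
product metric of $\mathbb H^k\times\s^{n-k}$. Hence $w=|y''|^{(n-2)/2}v$
solves
\[
 -\Delta_{\mathbb H^k}w+\frac{(n-2)(n-2k)}4w=c|w|^{p-1}w,
\]
which is a subcritical equation on hyperbolic space.
\end{remark}

\section{An entropy inequality for random test functions}\label{sec:entropy}

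In this section $W\ge0$ is any continuous function on $\s^n$. We use the
convention $0\log0=0$. Integrands containing the factor $W$ are understood
to vanish where $W=0$.

\begin{lemma}\label{lem:log}
Let $\varphi$ be a Lipschitz function on $\s^n$ and let
$\mathfrak m=\int W\varphi^2$. Then
\[
 Q(\varphi)-\mathfrak m\ge\frac2n\left(
   \int W\varphi^2\log\bigl(\varphi^2W^{1-n/2}\bigr)
   -\mathfrak m\log\mathfrak m\right).
\]
\end{lemma}
\begin{proof}
We may assume that $\mathfrak m>0$. Let $L$ be the integral on the right,
whose integrand is bounded. Where $W>0$ we have
$|\varphi|^q=(\varphi^2W^{1-n/2})^{2/(n-2)}\,W\varphi^2$. Jensen's
inequality for the probability measure $\mathfrak m^{-1}W\varphi^2d\sigma$
therefore gives
\[
 \int|\varphi|^q\ge\mathfrak m\exp\Bigl(\frac{2L}{(n-2)\mathfrak m}\Bigr).
\]
Raise this to the power $2/q=1-2/n$ and use \eqref{eq:sobolev}. We get
\[
 Q(\varphi)\ge\mathfrak m\exp\Bigl(\frac2n\Bigl(\frac L{\mathfrak m}
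       -\log\mathfrak m\Bigr)\Bigr),
\]
and the claim follows from $e^t\ge1+t$.
\end{proof}

We shall average this inequality over a family of test functions. Fix a
Lipschitz function $\rho\ge0$ with $\int W\rho^2=1$, and put
\begin{equation}\label{eq:nu}
 \Omega=\{\rho>0\},\qquad d\nu=W\rho^2\,d\sigma.
\end{equation}
Let $\xi$ be a standard Gaussian vector in some Euclidean space, and let
$\Ex$ denote the expectation in $\xi$. A \emph{random factor} is a function
$H=H_\xi(y)\ge0$, defined for $y\in\Omega$ and locally Lipschitz in
$(\xi,y)$, such that
\[
 H_\xi+\rho|\nabla H_\xi|\le Ce^{C|\xi|}
\]
for some $C$. The product $\rho H_\xi$, extended by zero outside $\Omega$,
is then Lipschitz on $\s^n$. The same bound justifies all the uses of
Fubini's theorem below.

\begin{proposition}\label{prop:entropy}
Let $H$ be a random factor. Suppose that there are constants
$\mathfrak e\in\R$ and $\tau\ge1$, and a function $\mathcal K\ge0$, such
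that almost everywhere in $\Omega$
\begin{equation}\label{eq:moments}
 \Ex H^2=1,\qquad\Ex[H^2\log H^2]=\mathfrak e,\qquad
 \Ex[H\nabla H]=0,\qquad\Ex|\nabla H|^2=\tau\mathcal K.
\end{equation}
Suppose also that
\begin{equation}\label{eq:budget}
 Q(\rho)+\frac1c\int_\Omega\rho^2\mathcal K\le1.
\end{equation}
Then
\begin{equation}\label{eq:entropy}
 e^{\mathfrak e}\le\Bigl(\int W^{n/2}\Bigr)^{\tau}
   \iint\Ex\bigl[H(y)^2H(\tilde y)^2\bigr]\,d\nu(y)\,d\nu(\tilde y).
\end{equation}
\end{proposition}
\begin{proof}
Set
\[
 D=Q(\rho)-1,\qquad J=\int\log\bigl(\rho^2W^{1-n/2}\bigr)\,d\nu.
\]
Lemma~\ref{lem:log} with $\varphi=\rho$, and Jensen's inequality for $\nu$,
give respectively
\begin{equation}\label{eq:DJ}
 D\ge\frac2nJ,\qquad
 J\ge-\log\int\rho^{-2}W^{n/2-1}d\nu\ge-\log\int W^{n/2}.
\end{equation}

Now take $\varphi=\rho H_\xi$ in Lemma~\ref{lem:log}. Here
$\mathfrak m=\int H_\xi^2\,d\nu$ is a random variable with
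$\Ex\mathfrak m=1$. By \eqref{eq:moments}, \eqref{eq:budget} and
\eqref{eq:DJ}, the expectation of the left side is
\[
 \Ex\,Q(\rho H)-1=D+\frac\tau c\int_\Omega\rho^2\mathcal K
 \le-(\tau-1)D\le-\frac2n(\tau-1)J.
\]
The expectation of the right side is
\[
 \frac2n\bigl(J+\mathfrak e-\Ex[\mathfrak m\log\mathfrak m]\bigr).
\]
Since $\mathfrak m$ is a probability density, Jensen's inequality gives
$\Ex[\mathfrak m\log\mathfrak m]\le\log\Ex\mathfrak m^2$. Therefore
\[
 \mathfrak e+\tau J\le\log\Ex\mathfrak m^2 .
\]
The double integral in \eqref{eq:entropy} equals $\Ex\mathfrak m^2$, so the
lower bound for $J$ in \eqref{eq:DJ} finishes the proof.
\end{proof}

The dimension $n$ has cancelled from \eqref{eq:entropy}, except in the
exponent of $W$. This is why the constants in Theorem~\ref{thm:main} are
dimension-free.

\section{The rotational derivatives and the symmetry}\label{sec:planes}

Let $v$ solve \eqref{eq:general} and let $W$ be given by \eqref{eq:W}. We
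identify bivectors with skew-symmetric matrices, and we normalize their
inner product so that $|a\wedge b|=1$ for orthonormal $a,b$. Consider the
$C^1$ field
\[
 \Phi(y)=y\wedge\nabla v(y)\in\biv\R^{n+1}.
\]
For each constant bivector $\beta$, the function $\psi_\beta=\ip\Phi\beta$
is the derivative of $v$ along a one-parameter group of rotations. It
therefore solves \eqref{eq:linearized} and satisfies \eqref{eq:sub}.

Let $\mathcal S$ be the linear span of $\{\Phi(y):W(y)>0\}$. Choose
$\omega_0\in\mathcal S$ of largest rank. Let $r$ be this rank, and let
$E\subset\R^{n+1}$ be the range of $\omega_0$. We first compare $k(v)$ with
$r$, and then bound $r$.

\subsection{Two facts of linear algebra}

\begin{lemma}\label{lem:rank}
We have $k(v)\le r+1$.
\end{lemma}
\begin{proof}
This is clear if $r\ge n$, so assume that $\dim E^\perp\ge2$. Let
$\omega\in\mathcal S$. In the splitting $E\oplus E^\perp$, write
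\[
 \omega_0=\begin{pmatrix}A_0&0\\0&0\end{pmatrix},\qquad
 \omega=\begin{pmatrix}A&B\\-B^{\mathsf t}&C\end{pmatrix},
\]
where $A_0$ is invertible. For small $t$ the block $A_0+tA$ is invertible,
and $\omega_0+t\omega$ has rank at most $r$. The Schur complement
\[
 tC+t^2B^{\mathsf t}(A_0+tA)^{-1}B
\]
must then vanish. Dividing by $t$ and letting $t\to0$, we find $C=0$.

Thus, for $\beta\in\biv E^\perp$, the function $\psi_\beta$ vanishes
wherever $W>0$. By \eqref{eq:sub} it vanishes identically. Hence $v$ is
invariant under $SO(E^\perp)$. This group has the same orbits as
$O(E^\perp)$, so $k(v)\le r$.
\end{proof}

\begin{lemma}\label{lem:isotropic}
Suppose that $r>0$. There is a linear map $T:\R^{n+1}\to\R^r$ such that the
field $\Psi=Ty\wedge T\nabla v$ satisfies
\begin{equation}\label{eq:isotropic}
 \int W|\Psi|^2=1,\qquad
 \bar\pi:=\int W|\Psi|^2\,\pi\le\frac3r\,I.
\end{equation}
Here $\pi(y)$ is the orthogonal projection of $\R^r$ on the plane of
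$\Psi(y)$, defined where $\Psi(y)\ne0$.
\end{lemma}
\begin{proof}
The bivectors $\int W\chi\Phi$, with $\chi\in C(\s^n)$, form a subspace of
$\mathcal S$. If $\beta\in\mathcal S$ is orthogonal to this subspace, the
choice $\chi=\psi_\beta$ shows that $\psi_\beta=0$ where $W>0$. Then
$\beta\perp\mathcal S$, so $\beta=0$. The subspace is therefore all of
$\mathcal S$, and $\omega_0=\int W\chi\Phi$ for some $\chi$.

Identify $E$ with $\R^r$ and let $P$ be the orthogonal projection on it.
For $A\in SL(r,\R)$ define
\[
 \Psi_A=APy\wedge AP\nabla v,\qquad N(A)=\int W|\Psi_A|^2.
\]
Regarding $\omega_0$ as an invertible $r\times r$ matrix, we have
$A\omega_0A^{\mathsf t}=\int W\chi\Psi_A$. Hence
\[
 |A\omega_0A^{\mathsf t}|^2\le N(A)\int W\chi^2.
\]
The determinant of $A\omega_0A^{\mathsf t}$ is nonzero and does not depend
on $A$. It follows that $N$ has a positive lower bound on $SL(r,\R)$, and
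that $N(A)\tr(AA^{\mathsf t})$ attains its minimum there, say at $A$.

Let $T$ be the positive multiple of $AP$ for which $\int W|\Psi|^2=1$. If
$S$ is symmetric and $\pi$ is the projection on the plane of $a\wedge b$,
then
\[
 \frac d{dt}\Big|_{t=0}|e^{tS}a\wedge e^{tS}b|^2=2\tr(S\pi)\,|a\wedge b|^2.
\]
Differentiate the logarithm of the minimized quantity along $e^{tS}A$, with
$\tr S=0$. We obtain
\[
 \tr\Bigl[S\Bigl(\bar\pi+\frac{AA^{\mathsf t}}{\tr(AA^{\mathsf t})}\Bigr)\Bigr]=0 .
\]
So the symmetric matrix in parentheses is a multiple of the identity. Its
trace is $2+1=3$, and its second term is nonnegative. This proves
\eqref{eq:isotropic}.
\end{proof}

\subsection{Random functions of a plane}

A plane has no preferred basis, so our random factor will depend only on
the length of the projection of $\xi$ on the plane. Let $Z=(Z_1,Z_2)$ be a
standard Gaussian vector in $\R^2$. For $h\in C_c^\infty(0,\infty)$,
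$h\ge0$, define
\[
 \mathfrak e(h)=\Ex\bigl[h(|Z|^2)^2\log h(|Z|^2)^2\bigr],\qquad
 \tau(h)=2\,\Ex\bigl[|Z|^2h'(|Z|^2)^2\bigr].
\]

\begin{lemma}\label{lem:profile}
For every $M<e^4$ there is such an $h$ with
\[
 \Ex\,h(|Z|^2)^2=1,\qquad\tau(h)\ge1,\qquad e^{\mathfrak e(h)}>M^{\tau(h)}.
\]
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$ and $\int\chi^2dx=1$, and put
$\bar x=\int x\chi^2dx$. For $R>1$ let
\[
 h(t)=\sqrt{2/R}\;e^{t/4}\chi(t/R).
\]
The density of $|Z|^2$ is $\frac12e^{-t/2}$, so $\Ex\,h(|Z|^2)^2=1$. As
$R\to\infty$,
\begin{align*}
 \mathfrak e(h)&=\int\chi^2\Bigl(\frac{Rx}2+\log\frac2R+\log\chi^2\Bigr)dx
     =\frac{R\bar x}2+O(\log R),\\
 \tau(h)&=2R\int x\Bigl(\frac\chi4+\frac{\chi'}R\Bigr)^2dx
     =\frac{R\bar x}8+O(1).
\end{align*}
Thus $\tau(h)\to\infty$ and $\mathfrak e(h)/\tau(h)\to4$, and any
sufficiently large $R$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
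By Lemma~\ref{lem:rank} it is enough to bound $r$, and we may assume that
$r>0$. Take $\Psi$ and $\pi$ from Lemma~\ref{lem:isotropic}. Take $h$ from
Lemma~\ref{lem:profile}; it depends only on $M$. Put $\rho=|\Psi|$, and let
$\Omega$ and $\nu$ be as in \eqref{eq:nu}. With $\xi$ standard Gaussian in
$\R^r$, define on $\Omega$
\[
 \widehat\Psi=\Psi/\rho,\qquad\mathcal K=|\nabla\widehat\Psi|^2,\qquad
 H_\xi(y)=h\bigl(|\pi(y)\xi|^2\bigr).
\]
This is a random factor, because $h$ is bounded and
$\rho|\nabla H_\xi|\le C|\xi|^2|\nabla\Psi|$.

\emph{Step 1. The inequality \eqref{eq:budget}.}
Each component of $\Psi$ is one of the functions $\psi_\beta$. Summing
\eqref{eq:sub} over the components gives $Q(\Psi)\le1$. On $\Omega$ we have
$|\nabla\Psi|^2=|\nabla\rho|^2+\rho^2\mathcal K$, while $\nabla\rho=0$
almost everywhere outside $\Omega$. Hence \eqref{eq:budget} holds.

\emph{Step 2. The identities \eqref{eq:moments}.}
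The first two hold with $\mathfrak e=\mathfrak e(h)$, since $|\pi(y)\xi|$
has the law of $|Z|$. For the others, fix a point of $\Omega$ and a unit
tangent vector there, and denote the derivative in that direction by a dot.
Near the point, write $\widehat\Psi=e_1\wedge e_2$ with $e_1,e_2$
orthonormal. After rotating this frame within its plane, we may assume that
$\dot e_1$ and $\dot e_2$ are orthogonal to the plane at the point. With
$Z_i=\ip\xi{e_i}$, we then have
\[
 \Bigl|\dot{\widehat\Psi}\Bigr|^2=|\dot e_1|^2+|\dot e_2|^2,\qquad
 \dot H=2h'(|Z|^2)\sum_{i=1}^2Z_i\ip\xi{\dot e_i}.
\]
The centred variables $\ip\xi{\dot e_i}$ are independent of $Z$. So
$\Ex[H\dot H]=0$, and
\[
 \Ex\dot H^2=4\sum_{i,j}\Ex\bigl[h'(|Z|^2)^2Z_iZ_j\bigr]\ip{\dot e_i}{\dot e_j}
 =\tau(h)\bigl(|\dot e_1|^2+|\dot e_2|^2\bigr).
\]
Summing over an orthonormal basis of tangent vectors, we obtain
\eqref{eq:moments} with $\tau=\tau(h)$.

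\emph{Step 3. Correlations.}
Let $y,\tilde y\in\Omega$. By the singular value decomposition, the two
planes have orthonormal bases $e_i$ and $\tilde e_j$ with
$\ip{e_i}{\tilde e_j}=\gamma_i\delta_{ij}$ and $0\le\gamma_i\le1$. Then
$\gamma_1^2+\gamma_2^2=\tr(\pi(y)\pi(\tilde y))$. Let $a_{ij}$ be the
coefficients of the function $h(|Z|^2)^2$ in the orthonormal basis formed
by products of Hermite polynomials in $Z_1$ and $Z_2$. We have $a_{00}=1$,
and $a_{ij}=0$ unless $i$ and $j$ are both even. Mehler's formula gives
\[
 \Ex\bigl[H(y)^2H(\tilde y)^2\bigr]=\sum_{i,j}a_{ij}^2\gamma_1^i\gamma_2^j
 \le1+C_h\tr\bigl(\pi(y)\pi(\tilde y)\bigr),\qquad
 C_h:=\Ex\,h(|Z|^2)^4.
\]
Integrate in both variables with respect to $\nu$. By \eqref{eq:isotropic}
and $\tr\bar\pi=2$, the result is at most
\[
 1+C_h\tr\bar\pi^2\le1+\frac{6C_h}r.
\]

\emph{Step 4. Conclusion.}
Proposition~\ref{prop:entropy} now yields
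\[
 e^{\mathfrak e(h)}M^{-\tau(h)}\le1+\frac{6C_h}r .
\]
The left side exceeds $1$, and both it and $C_h$ depend only on $M$. Hence
$r$ is bounded in terms of $M$ alone.
\end{proof}

\section{The modes \texorpdfstring{$\ell=1$ and $\ell\ge2$}{l=1 and l>=2}}\label{sec:modes}

Once $v$ is known to be invariant under $O(m)$, the relevant planes come
with a natural basis. We can then use exponential test functions, which
give explicit constants.

\begin{lemma}\label{lem:frames}
Let $W$, $\rho$, $\Omega$ and $\nu$ be as in Section~\ref{sec:entropy}. Let
$a$ and $b$ be locally Lipschitz maps from $\Omega$ into unit spheres, with
$\rho(|\nabla a|+|\nabla b|)$ bounded. If
\begin{equation}\label{eq:budget2}
 Q(\rho)+\frac1c\int_\Omega\rho^2\bigl(|\nabla a|^2+|\nabla b|^2\bigr)\le1,
\end{equation}
then
\[
 e^4\le\int W^{n/2}\iint
 e^{4\ip{a(y)}{a(\tilde y)}+4\ip{b(y)}{b(\tilde y)}}\,d\nu(y)\,d\nu(\tilde y).
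\]
\end{lemma}
\begin{proof}
Let $\xi_1,\xi_2$ be independent standard Gaussian vectors in the target
spaces of $a$ and $b$, and consider the random factor
\[
 H=\exp\bigl(\ip{\xi_1}a+\ip{\xi_2}b-2\bigr).
\]
The variable $\ip{\xi_1}a+\ip{\xi_2}b$ is centred Gaussian with variance
$2$. Hence $\Ex H^2=1$ and $\Ex[H^2\log H^2]=4$. Since $|a|=|b|=1$, the
variable $\ip{\xi_1}{\nabla a}+\ip{\xi_2}{\nabla b}$ is independent of $H$.
So \eqref{eq:moments} holds with $\mathfrak e=4$, $\tau=1$ and
$\mathcal K=|\nabla a|^2+|\nabla b|^2$. Finally,
\[
 \Ex\bigl[H(y)^2H(\tilde y)^2\bigr]
 =\exp\bigl(2|a(y)+a(\tilde y)|^2+2|b(y)+b(\tilde y)|^2-8\bigr),
\]
which is the integrand in the statement. Apply
Proposition~\ref{prop:entropy}.
\end{proof}

For the rest of this section, $y=(y',y'')\in\R^{n+1-m}\times\R^m$ with
$m\ge2$, and $v$ is invariant under $O(m)$. Put $\theta=y''/|y''|$, so that
$|\nabla\theta|^2=(m-1)/|y''|^2$. We give $\s^{m-1}$ its uniform
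probability measure $d\theta$. The even moments of $\theta_1$ are at most
those of a Gaussian variable of variance $1/m$, and therefore
\begin{equation}\label{eq:subgaussian}
 \int_{\s^{m-1}}e^{t\theta_1}d\theta\le e^{t^2/(2m)}.
\end{equation}
Call $\eta$ \emph{admissible} if it is an $O(m)$-invariant Lipschitz
function on $\s^n$ with $|\eta|\le C|y''|$. Let $Y$ be a spherical harmonic
of degree $\ell\ge1$ on $\s^{m-1}$ with $\int Y^2d\theta=1$. If $\eta$ is
admissible and $\eta Y(\theta)$ solves \eqref{eq:linearized}, then
\eqref{eq:sub} becomes
\begin{equation}\label{eq:mode}
 Q(\eta)+\frac{\ell(\ell+m-2)}c\int\frac{\eta^2}{|y''|^2}\le\int W\eta^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
After a rotation, $v(y)=F(y')$ with $y'\in\R^k$ and $k=k(v)$. The function
$F$ is continuous on the closed unit ball and of class $C^2$ in its
interior. For $e\in\R^k$ and $1\le j\le m$, the derivative of $v$ along the
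rotation mixing $e$ with the $j$-th coordinate of $y''$ is
\[
 \psi_{e,j}=y''_j\,\partial_eF(y')=\eta_e\theta_j,\qquad
 \eta_e:=|y''|\,\partial_eF(y').
\]
The functions $\psi_{e,j}$ are of class $C^1$ on $\s^n$ and odd in $y''$.
Hence $\eta_e=\sum_j\psi_{e,j}\theta_j$ is admissible, and it satisfies
\eqref{eq:mode} with $\ell=1$.

If $\eta_e\equiv0$ for some $e\ne0$, then $F$ does not depend on the
direction $e$, against the minimality of $k$. So the $\eta_e$ form a space
of dimension $k$. By \eqref{eq:mode}, the form $\int W\eta^2$ is positive
definite on it. Choose a basis with $\int W\eta_i\eta_j=\delta_{ij}/k$, and
set
\[
 \rho=\Bigl(\sum_i\eta_i^2\Bigr)^{1/2},\qquad
 a=\frac{(\eta_1,\ldots,\eta_k)}\rho,\qquad b=\theta.
\]
Then $\int W\rho^2=1$, and the sum of \eqref{eq:mode} over the basis is
\eqref{eq:budget2}.

We have $\int a\otimes a\,d\nu=I/k$, which implies
\[
 \iint\ip{a(y)}{a(\tilde y)}^2d\nu\,d\nu=\frac1k,\qquad
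 \iint\ip{a(y)}{a(\tilde y)}\,d\nu\,d\nu=\Bigl|\int a\,d\nu\Bigr|^2\le\frac1k.
\]
Since $e^{4t}\le1+4t+(e^4-5)t^2$ for $|t|\le1$, it follows that
\[
 \iint e^{4\ip{a(y)}{a(\tilde y)}}d\nu\,d\nu\le1+\frac{e^4-1}k.
\]
Under $\nu$, the variable $\theta$ is uniformly distributed and independent
of $a$. The claim now follows from Lemma~\ref{lem:frames} and
\eqref{eq:subgaussian} with $t=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\psi$ solve \eqref{eq:linearized}, and let $Y$ be a normalized
harmonic of degree $\ell\ge2$. The coefficient
\[
 \eta(y)=\int_{\s^{m-1}}\psi(y',|y''|\tilde\theta)\,Y(\tilde\theta)\,d\tilde\theta
\]
is admissible, because $\psi$ is Lipschitz and $Y$ has mean zero. Since $v$
is $O(m)$-invariant, $\eta Y(\theta)$ also solves \eqref{eq:linearized}.

Suppose that $\eta\not\equiv0$. By \eqref{eq:mode} we may normalize
$\int W\eta^2=1$. Take $\rho=|\eta|$ and $a=b=\theta$. As
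$\ell(\ell+m-2)\ge2(m-1)$, inequality \eqref{eq:mode} implies
\eqref{eq:budget2}. Lemma~\ref{lem:frames} and \eqref{eq:subgaussian} with
$t=8$ then give $e^4\le M(v)e^{32/m}$, contrary to the hypothesis.
\end{proof}

\section{Nodal solutions of bounded energy}\label{sec:examples}

We return to \eqref{eqSn}. For a solution $v$ we write $\En(v)=\int|v|^q$,
which is the energy $\En(u)$ of its stereographic image $u$. For
$\varphi\ne0$ in $H^1(\s^n)$, put
\[
 \mathcal Y(\varphi)=\bigl(Q(\varphi)/\norm\varphi_q^2\bigr)^{n/2}.
\]
A critical point $\varphi$ of $\mathcal Y$ is a multiple of a solution $v$
with $\En(v)=\mathcal Y(\varphi)$. Suppose that $\varphi$ is a sum of
spherical harmonics on $\s^n$ of degrees at most $j$. Since
$\norm\varphi_q\ge\norm\varphi_2$, we have
\begin{equation}\label{eq:harmonic}
 \mathcal Y(\varphi)\le\Bigl(1+\frac{j(j+n-1)}c\Bigr)^{n/2}
 \le\exp\frac{2j(j+n-1)}{n-2}.
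\end{equation}

\subsection{Solutions invariant under \texorpdfstring{$O(k)\times O(m)$}{O(k) x O(m)}}

Let $k,m\ge2$, $k+m=n+1$ and $\Gamma=O(k)\times O(m)$. The next lemma is
the second level of Ding's construction~\cite{Ding}.

\begin{lemma}\label{lem:ding}
Let $X$ be a two-dimensional subspace of $H^1_\Gamma(\s^n)$, the space of
$\Gamma$-invariant functions. There is a $\Gamma$-invariant nodal solution
$v$ with $\En(v)\le\max_{X\setminus\{0\}}\mathcal Y$.
\end{lemma}
\begin{proof}
The embedding $H^1_\Gamma\subset L^q$ is compact \cite{Ding}. Hence $Q$
satisfies the Palais--Smale condition on
$\Sigma=\{\varphi\in H^1_\Gamma:\norm\varphi_q=1\}$. Let $\mu_j$ be the
infimum of $\max_AQ$ over the compact symmetric sets $A\subset\Sigma$ of
genus at least $j$. By Ljusternik--Schnirelmann theory
\cite[Chapter~II.5]{Struwe}, each $\mu_j$ is a critical value. Moreover, if
$\mu_2=\mu_1$, then the critical set at this level has genus at least two.

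Now $\mu_1=1$, and the only $\Gamma$-invariant extremals of
\eqref{eq:sobolev} in $\Sigma$ are $\pm1$. So $\mu_2>1$. By symmetric
criticality \cite{Palais} we obtain a solution of energy $\mu_2^{n/2}>1$,
which must change sign. Since $X\cap\Sigma$ has genus two, the upper bound
follows.
\end{proof}

\begin{proposition}\label{prop:ding}
There is a $\Gamma$-invariant nodal solution with
$\En(v)\le e^{4(n+1)/(n-2)}$. Every nonconstant $\Gamma$-invariant function
has $k(v)=\min\{k,m\}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:ding} to the span of $1$ and $|y'|^2/k-|y''|^2/m$, and
use \eqref{eq:harmonic} with $j=2$.

For the second claim, it is clear that $k(v)\le\min\{k,m\}$. Suppose that
$v$ is invariant under $O(K)$, where $\dim K>\max\{k,m\}$. Then $K$
contains a unit vector of $\R^k\times\{0\}$ and a unit vector of
$\{0\}\times\R^m$. The function $v$ is constant on the great circle through
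these two vectors. This circle meets every $\Gamma$-orbit, so $v$ is
constant.
\end{proof}

\begin{proposition}\label{prop:ring}
For every $n\ge3$ there is an $O(2)\times O(n-1)$-invariant nodal solution
with $\En(v)\le\frac{13}2e^{7/(n-2)}$.
\end{proposition}
\begin{proof}
\emph{Step 1. A one-dimensional formula.}
Let $y''\in\R^{n-1}$, and put $s=(n-2)/2$ and $t=|y''|^{-1}-1$. Then
$c=s(s+1)$ and $|\nabla t|^2=(1+t)^2t(t+2)$. The law of $t$ under $\sigma$
is $(n-1)(1+t)^{-n}dt$ on $(0,\infty)$. Let $\varphi=(1+t)^sF(t)$, where
$F$ and $F'$ are bounded and decay exponentially, and $\int F^2dt=1$. An
integration by parts gives
\[
 \int|\varphi|^q=(n-1)\int|F|^qdt,\qquad
 cQ(\varphi)=(n-1)\Bigl(\int t(t+2)F'^2dt+s(s-1)\Bigr).
\]
Take $F(t)^2=n\varrho(nt)$, where $\varrho$ is a probability density on
$(0,\infty)$, and define
\[
 \mathsf h=-\int\varrho\log\varrho\,dx,\qquad
 K_0=\int x\frac{\varrho'^2}\varrho\,dx,\qquad
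 K_1=\frac14\int x^2\frac{\varrho'^2}\varrho\,dx.
\]
Then $\int t(t+2)F'^2dt=(s+1)K_0+K_1$. By Jensen's inequality,
\[
 \Bigl(\int|F|^qdt\Bigr)^{n/q}\ge\exp\int F^2\log F^2\,dt=ne^{-\mathsf h}.
\]
Since $n/2=s+1$, we arrive at
\begin{equation}\label{eq:Ybound}
 \mathcal Y(\varphi)
 \le\frac{n-1}ne^{\mathsf h}\Bigl(1+\frac{(s+1)K_0+K_1-2s}{s(s+1)}\Bigr)^{s+1}
 \le\exp\Bigl(\mathsf h+K_0-2+\frac{K_0+K_1}s\Bigr).
\end{equation}

\emph{Step 2. Two test functions.}
Let $\varphi_1,\varphi_2$ correspond to the densities
\[
 \varrho_1(x)=\frac43\Bigl(1-\frac x3\Bigr)_+^3,\qquad
 \varrho_2(x)=\frac1{12}\Bigl(\frac{x-3}2\Bigr)_+^3e^{-(x-3)/2}.
\]
The required quantities are beta and gamma integrals. With $\gamma$
denoting Euler's constant, their values are as follows.
\[
\begin{array}{c|ccc|c}
 &\mathsf h&K_0&K_1&e^{\mathsf h+K_0-2}\\ \hline
 \rule{0pt}{13pt}\varrho_1&\log\frac34+\frac34&2&\frac34&\frac34e^{3/4}<1.588\\[3pt]
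 \varrho_2&\log12+3\gamma-\frac32&\frac78&\frac{73}{32}&12e^{3\gamma-21/8}<4.912
\end{array}
\]
In both cases $K_0+K_1<7/2$. So \eqref{eq:Ybound} gives
\[
 \mathcal Y(\varphi_1)+\mathcal Y(\varphi_2)\le\frac{13}2e^{7/(n-2)}.
\]
The sets where $\varphi_1$ and $\varphi_2$ are nonzero are disjoint. By
H\"older's inequality,
$\mathcal Y\le\mathcal Y(\varphi_1)+\mathcal Y(\varphi_2)$ on their span.
We conclude by Lemma~\ref{lem:ding}.
\end{proof}

\subsection{Solutions with no continuous symmetry}

\begin{proposition}\label{prop:simplex}
For $n\ge430$ there is a solution of maximal rank with
$\En(v)\le e^{6(n+2)/(n-2)}$.
\end{proposition}
\begin{proof}
Identify $\R^{n+1}$ with $\{x\in\R^{n+2}:\sum x_i=0\}$, and let the
symmetric group $G=S_{n+2}$ act by permuting the coordinates. Every orbit
in $\s^n$ has at least $n+2$ points. Let $\mathcal H$ be the space of odd
$G$-invariant functions in $H^1(\s^n)$, and let $\mu$ be the infimum of
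$Q(\varphi)/\norm\varphi_q^2$ on $\mathcal H\setminus\{0\}$. The cubic
$\sum x_i^3$ is a nonzero element of $\mathcal H$. It is harmonic on
$\R^{n+1}$, since its Laplacian is a $G$-invariant linear form. By
\eqref{eq:harmonic} with $j=3$,
\[
 \mu^{n/2}\le e^{6(n+2)/(n-2)}<n+2\qquad\text{for }n\ge430.
\]

\emph{Step 1. The infimum is attained.}
We use the standard argument of Lions~\cite{Lions}. Take a minimizing
sequence with $\norm{\varphi_j}_q=1$ and $\varphi_j\rightharpoonup\varphi$,
and put $w_j=\varphi_j-\varphi$. By the concentration-compactness lemma,
along a subsequence,
\[
 |w_j|^qd\sigma\rightharpoonup\sum_i\alpha_i\delta_{y_i},\qquad
 \lim Q(w_j)\ge\sum_i\alpha_i^{2/q},
\]
with distinct points $y_i$. Let $\alpha=\sum\alpha_i$. The limit measure is
$G$-invariant, so $\alpha_i\le\alpha/(n+2)$. Since $2/q=1-2/n$, this gives
$\sum\alpha_i^{2/q}\ge(n+2)^{2/n}\alpha^{2/q}$. By the Brezis--Lieb
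lemma~\cite{BL}, $\norm\varphi_q^q=1-\alpha$. Thus
\[
 \mu=Q(\varphi)+\lim Q(w_j)\ge\mu(1-\alpha)^{2/q}+(n+2)^{2/n}\alpha^{2/q}.
\]
As $\mu<(n+2)^{2/n}$ and $2/q<1$, we must have $\alpha=0$. So $\varphi$ is
a minimizer. By symmetric criticality, a multiple $v$ of $\varphi$ solves
\eqref{eqSn}, and $\En(v)=\mu^{n/2}$.

\emph{Step 2. The rank is maximal.}
The conformal Lie algebra splits under $G$ as
\[
 \mathfrak{so}(n+1,1)=\biv\R^{n+1}\oplus\R^{n+1},
\]
where the first summand consists of the rotations. The two summands are
irreducible \cite[Proposition~3.12]{FH} and have different dimensions. The
brackets of elements of the second span the first. The Lie algebra of the
conformal stabilizer of $v$ is a $G$-invariant subalgebra. If it were
nonzero, it would therefore contain all the rotations, and $v$ would be
constant. This is impossible, because $v$ is odd and nonzero.
\end{proof}

\section{Symmetry in Euclidean space}\label{sec:euclidean}

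Let $\Pi$ be the stereographic projection from $e_{n+1}$. The formula
$u=U\cdot(v\circ\Pi^{-1})$ is a bijection between the solutions of
\eqref{eqRn} and the $H^1$ solutions of \eqref{eqSn}, and the latter are of
class $C^2$ \cite{Trudinger}. The same formula identifies $\mathcal Z_u$
with the space of solutions of \eqref{eq:linearized}, where
$f(t)=c(|t|^{p-1}t-t)$. It commutes with the action of $O(n)$. For this $f$
we have $W=p|v|^{p-1}$, and so
\begin{equation}\label{eq:MvsE}
 M(v)=p^{n/2}\En(u),\qquad\lim_{n\to\infty}p^{n/2}=e^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $M$ with $e^2\Lambda<M<e^4$, and choose $n_1$ so that
$p^{n/2}\Lambda\le M$ for $n\ge n_1$. Set $d=\max\{d_0(M),n_1\}$. If $n>d$
and $\En(u)\le\Lambda$, then Theorem~\ref{thm:main}(i) gives
$k(v)\le d_0(M)$. So $v$ is invariant under $O(E^\perp)$ for a subspace $E$
of dimension $k(v)\le d$. The subspace $K=E^\perp\cap e_{n+1}^\perp$ of
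$\R^n$ has dimension at least $n-k(v)$, and $u$ is invariant under $O(K)$.
This proves \eqref{eq:form}.

To obtain \eqref{eq:d}, we may assume that $k=k(v)\ge1$ and
$n>d_0(M)+1$. Theorem~\ref{thm:main}(ii) and \eqref{eq:MvsE} give
\[
 \frac{e^4-1}k\ge\frac{e^4}{p^{n/2}\Lambda}\exp\Bigl(-\frac8{n+1-d_0(M)}\Bigr)-1.
\]
The right side depends only on $n$ and $\Lambda$, and it tends to
$(e^2-\Lambda)/\Lambda$ as $n\to\infty$. Since $e^4-1<54$, we get
$k\le54\Lambda/(e^2-\Lambda)$ for large $n$. The preceding argument then
proves \eqref{eq:form} with $d$ as in \eqref{eq:d}.

Finally, $Me^{32/(n-d)}<e^4$ for large $n$. So \eqref{eq:kernel} follows
from Theorem~\ref{thm:main}(iii) with $m=n-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bound on $\En_n$ in (i) is Proposition~\ref{prop:ring}. It shows that
$\En_n+10^{-3}\le6.505$ for large $n$. For $\Lambda=6.505$, formula
\eqref{eq:d} gives $d=397$, and (i) follows from Theorem~\ref{thm:A}.

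The upper bound in (ii) is contained in Proposition~\ref{prop:ding}. By the
same proposition, a nodal $O(k)\times O(m)$-invariant solution has
$k(v)=\min\{k,m\}$. When this number tends to infinity,
Theorem~\ref{thm:main}(i) and \eqref{eq:MvsE} force
$\liminf\En(v)\ge e^2$. Now take $k=\lfloor(n+1)/2\rfloor$.
Proposition~\ref{prop:ding} provides solutions with $\En(v)\le e^4+o(1)$
and $k(v)\to\infty$, whereas \eqref{eq:form} would imply $k(v)\le d+1$.
This proves (ii).

Part (iii) is Proposition~\ref{prop:simplex}.
\end{proof}

\end{document}
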